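\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}

\title[A sharp compactness criterion in the Zariski space]{A sharp compactness criterion for subsets of the Zariski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a subring of a field $L$, and let $\Delta$ be a nonempty subset of the Zariski space $\Zar(L|D)$. Suppose that every $V\in\Zar(L|D)$ containing no member of $\Delta$ has residual transcendence degree at most $d$ over $D$. We prove that $\Delta$ is compact if and only if every such $V$ is separated from $\Delta$ by $d+1$ elements of its maximal ideal, and that in this case $\dim(V)\leq\dim(D)+d+1$. If $\Delta$ is open and compact, it is the union of the Zariski spaces of $d+1$ finitely generated $D$-algebras. These bounds are optimal for every $d$ and need no hypothesis on $D$. Spirito's criterion for the complement of one minimal valuation overring follows, in a stronger form, from the case $d=0$.
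\end{abstract}

\maketitle

\section{Introduction}
The valuation rings of a field $L$ that contain a given subring $D$ form the \emph{Zariski space} $\Zar(L|D)$, written $\Zar(D)$ when $L$ is the quotient field of $D$. This space is compact \cite[Chapter VI, Theorem 40]{ZS}, and even spectral \cite[Corollary 3.6]{FFL}. Its compact subsets govern the representations of integrally closed domains as intersections of valuation rings \cite{FFL,Ol}, so it is useful to be able to recognize them.

Spirito studied the complement of one minimal valuation overring $V$ of $D$. He proved that, if $\Zar(D)\setminus\{V\}$ is compact, then $V$ is the integral closure of $D[x_1,\ldots,x_n]_M$ for some $n$ and some maximal ideal $M$ \cite[Theorem 3.6]{Sp1}, and $\dim(V)\leq2\dim(D)$ \cite[Proposition 4.3]{Sp1}. He later determined when $\Zar(L|D)$ is Noetherian \cite{Sp2}. He also turned his criterion into an equivalence, valid for every $L$, by requiring that $M$ be isolated in the constructible topology \cite[Theorem 3.4]{Sp3}. Both versions of the criterion concern a single point, and neither bounds $n$; for one-dimensional valuation overrings, see however \cite[Theorem 5.2]{Sp3}.

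Here we remove an arbitrary set of valuation rings, and we find the optimal number of elements. The relevant invariant is the supremum $d$ of the residual transcendence degrees over $D$ of the rings that are removed. We show that a nonempty open and compact subset of $\Zar(L|D)$ has the form $\Zar(L|A_0)\cup\cdots\cup\Zar(L|A_d)$, with each $A_j$ finitely generated over $D$ (Theorem \ref{teor:cover}). It follows that the compactness of any subset can be tested with $d+1$ elements at a time (Theorem \ref{teor:criterion}). The number $d+1$ cannot be lowered (Example \ref{ex:sharp}), and the covering theorem fails for compact sets that are not open (Example \ref{ex:nonopen}).

In Section \ref{sect:dim} we prove the optimal bound $\dim(V)\leq\dim(D)+d+1$ for the removed rings. Section \ref{sect:min} specializes to sets of minimal valuation rings, for which $d=0$. In Spirito's setting one can thus take $n=1$ and replace $2\dim(D)$ by $\dim(D)+1$. We end with an example showing that one assertion of \cite[Theorem 5.1]{Sp1} does not hold as stated. No result of \cite{Sp1,Sp2,Sp3} is used in our proofs.

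The covering theorem is a birational analogue of the theorem of Storch and Eisenbud--Evans that $n$ equations suffice in $n$-space \cite{St,EE}; compare Corollary \ref{cor:dimv}. Its proof uses two classical ideas. One is the cohomological argument showing that a divisor with ample normal bundle is semiample (see \cite{Za}, \cite[Chapter III, Theorem 4.2]{Ha70} and \cite[Section 6.7]{BLR}). The other is Nagata's use of rapidly increasing exponents \cite[Section 14]{Na}, which in Section \ref{sect:pencils} yields pencils that cut down all the fibers of a projective morphism at once. Single hypersurfaces with this property, over any affine base, were constructed by Gabber, Liu and Lorenzini \cite[Theorem 5.1]{GLL}.

\section{Preliminaries and notation}
Throughout, $D$ is a subring of a field $L$, and $d\geq0$ is an integer.

\subsection{The Zariski space}
We write $\mm_V$ and $\kappa(V)$ for the maximal ideal and the residue field of a valuation ring $V$, and $\kappa(P)$ for the residue field at a prime ideal, or at a point, $P$. Every local subring of $L$ is dominated by a valuation ring of $L$, and its integral closure in $L$ is the intersection of the valuation rings of $L$ that dominate it \cite[Chapter VI, \S1]{Bo}. For $x_1,\ldots,x_n\in L$, set
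\begin{align*}
B(x_1,\ldots,x_n)&:=\{V\in\Zar(L|D)\mid x_1,\ldots,x_n\in V\},\\
\NN(x_1,\ldots,x_n)&:=\{V\in\Zar(L|D)\mid x_1,\ldots,x_n\in\mm_V\}.
\end{align*}
The sets $B(x_1,\ldots,x_n)$ are a basis of the topology, and their finite unions are the open and compact subsets. The complement of $\NN(x_1,\ldots,x_n)$ is the union of the $B(x_i^{-1})$ with $x_i\neq0$, so it is open and compact. As in every spectral space, an intersection of open and compact subsets is compact.

For $\Delta\subseteq\Zar(L|D)$, let $\Delta^\uparrow$ be the set of the $V\in\Zar(L|D)$ that contain a member of $\Delta$. An open set contains $\Delta$ if and only if it contains $\Delta^\uparrow$. Hence $\Delta$ is compact if and only if $\Delta^\uparrow$ is. We call a subset \emph{affine} if it equals $\Zar(L|A)$ for a ring $A$ between $D$ and $L$. This is weaker than being an affine scheme, the property studied in \cite{Ol}.

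\subsection{Residual transcendence degree}
If $V\in\Zar(L|D)$ has center $P:=\mm_V\cap D$, we set $t(V):=\trdeg_{\kappa(P)}\kappa(V)$. For $\Delta\subseteq\Zar(L|D)$, we set
\[
\tau(\Delta):=\sup\{t(V)\mid V\in\Zar(L|D)\setminus\Delta^\uparrow\},
\]
with $\sup\emptyset=0$. Reduction modulo $\mm_V$ identifies the members of $\Zar(L|D)$ contained in $V$ with the members of $\Zar(\kappa(V)|D/P)$, and it preserves centers and residue fields. In particular, $t(V)=0$ if $V$ is minimal.

\subsection{Projective models}
Let $c=(c_0,\ldots,c_m)$ be a family of nonzero elements of $L$, and let $R$ be a subring of $L$. The forms over $R$ that vanish at $c$ define an integral closed subscheme of $\PP^m_R$, the \emph{projective model} of $c$ over $R$. It is covered by the spectra of the rings $R[c_0/c_j,\ldots,c_m/c_j]$. Every $V\in\Zar(L|R)$ dominates the local ring of exactly one of its points, called the \emph{center} of $V$ \cite[Chapter VI, \S17]{ZS}.

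We use three standard facts about a projective scheme $X$ over a Noetherian ring $R$. The primes of $R$ over which the fiber has dimension greater than $d$ form a closed set \cite[IV, 13.1.5]{EGA}. If all fibers are finite, then $X$ is finite over $R$, and hence affine \cite[III, 4.4.2]{EGA}. The cohomology modules of a coherent sheaf on $X$ are finitely generated \cite[Chapter III, Theorem 5.2]{Ha}.

\subsection{Degrees}\label{sect:degrees}
A \emph{variety} is an irreducible closed subset of $\PP^m_k$, where $k$ is an algebraically closed field, and a \emph{curve} is a variety of dimension $1$. If a form of degree $e$ does not vanish identically on a variety of degree $\delta$, then each component of the intersection has degree at most $e\delta$ \cite[Chapter I, Theorem 7.7]{Ha}. Hence a variety of positive dimension and of degree at most $\delta$ contains a curve of degree at most $\delta$. Likewise, the components of a set defined by forms of positive degrees $e_1,\ldots,e_w$ have degree at most $e_1\cdots e_w$.

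The \emph{degree} of a rational function on a curve is the number of its poles on the normalization, counted with multiplicity. On a curve of degree $\delta$, a quotient of two forms of degree $e$ has degree at most $e\delta$.

\section{The use of pencils}\label{sect:pencils}
We construct, over $\ZZ$, a pencil of hypersurfaces none of whose members contains a curve of small degree, in any characteristic. For $n,\delta\geq1$, let
\[
g_{n,\delta}:=\sum_{j=1}^nY_j^{(\delta+1)^j}\in\ZZ[Y_1,\ldots,Y_n].
\]

\begin{lemma}\label{lemma:nagata}
Let $y_1,\ldots,y_n$ be rational functions of degree at most $\delta$ on a curve, not all constant. Then $g_{n,\delta}(y_1,\ldots,y_n)$ is not constant.
\end{lemma}
\begin{proof}
Let $j$ be the largest index such that $y_j$ is not constant. At a pole of $y_j$, the $j$-th summand has a pole of order at least $(\delta+1)^j$. Any pole of another summand has order at most $\delta(\delta+1)^{j-1}$. Thus the sum has a pole.
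\end{proof}

\begin{lemma}\label{lemma:form}
Let $m\geq0$ and $\delta\geq1$. There is a form $H\in\ZZ[T_0,\ldots,T_m]$ of positive degree such that, for every algebraically closed field $k$, $H$ does not vanish identically on any curve of degree at most $\delta$ in $\PP^m_k$.
\end{lemma}
\begin{proof}
We use induction on $m$. If $m=0$, take $H=T_0$. Let $m\geq1$, and let $H'(T_1,\ldots,T_m)$, of degree $h$, have the required property in the hyperplane $T_0=0$. Set $g:=g_{m,\delta}$, $e:=\deg g$, $a:=e\delta+1$ and
\[
H:=(H')^a+T_0^{ah}\,g(T_1/T_0,\ldots,T_m/T_0).
\]
Since $ah>e$, the second summand is a form divisible by $T_0$. This settles the curves contained in $T_0=0$.

On any other curve of degree at most $\delta$, the functions $y_j:=T_j/T_0$ have degree at most $\delta$ and are not all constant. If $H$ vanished on the curve, we would have $g(y)=-H'(y)^a$. By Lemma \ref{lemma:nagata}, the degree of the left side lies between $1$ and $e\delta<a$. The degree of the right side is a multiple of $a$, a contradiction.
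\end{proof}

\begin{prop}\label{prop:pencil}
Let $m\geq0$ and $\delta\geq1$. There are forms $F,G\in\ZZ[T_0,\ldots,T_m]$, of the same positive degree, with the following property. For every algebraically closed field $k$ and every nonzero $(\lambda,\mu)\in k^2$, the form $\mu F-\lambda G$ does not vanish identically on any variety in $\PP^m_k$ of positive dimension and of degree at most $\delta$.
\end{prop}
\begin{proof}
Let $H$ be as in Lemma \ref{lemma:form}, let $h$ be its degree, and let $M_1,\ldots,M_n$ be the monomials of degree $h$. Set $g:=g_{n,h\delta}$, $e:=\deg g$ and
\[
F:=H^eg(M_1/H,\ldots,M_n/H),\qquad G:=H^e.
\]
It suffices to consider a curve $C$ of degree at most $\delta$. The $M_j/H$ are rational functions on $C$ of degree at most $h\delta$. They are not all constant, since otherwise the ratios of the coordinates would be constant on $C$. By Lemma \ref{lemma:nagata}, $F/G$ is not constant on $C$, which proves the claim.
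\end{proof}

\section{Open and compact subsets}
Fix a nonempty open and compact set $\Omega\subseteq\Zar(L|D)$. Write $\Omega=B(\Sigma_1)\cup\cdots\cup B(\Sigma_q)$, where each $\Sigma_l$ is a finite set of nonzero elements containing $1$. For an arbitrary subring $R$ of $L$, let
\[
\Omega_R:=\{V\in\Zar(L|R)\mid\Sigma_l\subseteq V\text{ for some }l\},
\]
so that $\Omega=\Omega_D$. We first represent the complement of $\Omega_R$ by a divisor.

Let $b_0,\ldots,b_s$ be the products $f_1\cdots f_q$ with $f_l\in\Sigma_l$, numbered so that $b_0,\ldots,b_r$ are those in which some factor is $1$. Let $V$ be a valuation ring of $L$, and write $\Sigma_lV=e_lV$. Then $e_l^{-1}\in V$, and
\[
(b_0,\ldots,b_s)V=e_1\cdots e_qV,\qquad(b_0,\ldots,b_r)V=e_1\cdots e_q(e_1^{-1},\ldots,e_q^{-1})V.
\]
These two modules coincide if and only if $V$ contains some $\Sigma_l$.

Let $c$ be the family of the products $b_ib_j$, for $0\leq i\leq r$ and $0\leq j\leq s$. Let $X_R\subseteq\PP^m_R$ be its projective model over $R$, with homogeneous coordinates $T_{ij}$. Let $E_R\subseteq X_R$ be the closed subscheme defined by the $T_{ij}$ with $j\leq r$. The ring of the chart $T_{ij}\neq0$ is generated over $R$ by the $b_k/b_i$ ($k\leq r$) and the $b_l/b_j$ ($l\leq s$). In this ring, the ideal of $E_R$ is generated by the elements
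\[
\frac{b_kb_l}{b_ib_j}=\frac{b_k}{b_i}\cdot\frac{b_l}{b_i}\cdot\frac{b_i}{b_j}\qquad(k,l\leq r),
\]
that is, by $b_i/b_j$. Thus $E_R$ is an effective Cartier divisor, possibly empty. If the center of $V$ lies in this chart, the two modules above are $b_jV$ and $b_iV$. Therefore, for $V\in\Zar(L|R)$,
\begin{equation}\label{eq:center}
V\in\Omega_R\iff\text{the center of $V$ on $X_R$ is not in $E_R$}.
\end{equation}

\begin{lemma}\label{lemma:descent}
If the fibers of $E_R\to\Spec(R)$ have dimension at most $d$, then the same holds for $E_S\to\Spec(S)$, for some finitely generated subring $S$ of $R$.
\end{lemma}
\begin{proof}
For a finitely generated subring $S$ of $R$, let $Z_S\subseteq\Spec(S)$ be the closed set over which the fibers of $E_S$ have dimension greater than $d$. Let $Z'_S$ be its preimage in $\Spec(R)$. If $S\subseteq S'$, the equations of $E_S$ are among those of $E_{S'}$, so $Z_{S'}$ maps into $Z_S$. Hence the closed sets $Z'_S$ are directed downward.

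Let $P\in\Spec(R)$. The fiber of $E_R$ over $P$ is defined by finitely many of the equations of $E_R$. If $S$ contains their coefficients, this fiber is obtained from the fiber of $E_S$ over $P\cap S$ by a field extension, and so $P\notin Z'_S$. Since $\Spec(R)$ is compact, some $Z'_S$ is empty. If $J$ is an ideal of $S$ defining $Z_S$, this means that $JR=R$. Then $JS'=S'$ for a finitely generated ring $S'$ between $S$ and $R$, and $Z_{S'}=\emptyset$.
\end{proof}

\begin{prop}\label{prop:finite}
If the fibers of $E_R\to\Spec(R)$ are finite, then $\Omega_R=\Zar(L|R[g_1,\ldots,g_w])$ for some $g_1,\ldots,g_w\in L$.
\end{prop}
\begin{proof}
For $S\subseteq R$ we have $\Omega_R=\Omega_S\cap\Zar(L|R)$. By Lemma \ref{lemma:descent}, we can thus suppose that $R$ is Noetherian. Set $X:=X_R$ and $E:=E_R$; the scheme $E$ is affine. The exact sequence
\[
0\longrightarrow\OO_X((n-1)E)\longrightarrow\OO_X(nE)\longrightarrow\OO_X(nE)|_E\longrightarrow0
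\]
shows that $H^1(X,\OO_X((n-1)E))\to H^1(X,\OO_X(nE))$ is surjective for every $n\geq1$. Since $H^1(X,\OO_X)$ is a Noetherian module, this map is bijective for large $n$. For such an $n$, every global section of $\OO_X(nE)|_E$ lifts to $X$. As $E$ is affine, it follows that $\OO_X(nE)$ is generated by global sections at the points of $E$. At the other points it is generated by the section $1$.

Let $g_1,\ldots,g_w$ be global sections that generate $\OO_X(nE)$, viewed as elements of $L$. Let $V\in\Zar(L|R)$ have center $\xi$ on $X$. If $\xi\notin E$, then every $g_i$ lies in $\OO_{X,\xi}\subseteq V$. If $\xi\in E$ and $f$ is a local equation of $E$ at $\xi$, then some $g_i$ is the product of $f^{-n}$ and a unit of $\OO_{X,\xi}$, so $g_i\notin V$. We conclude by \eqref{eq:center}.
\end{proof}

Using the pencils of Section \ref{sect:pencils}, we now cover $\Zar(L|D)$ by $d+1$ pieces to which this proposition applies.

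\begin{teor}\label{teor:cover}
Let $D$ be a subring of a field $L$, and let $\Omega\subseteq\Zar(L|D)$ be nonempty, open and compact. If $\tau(\Omega)\leq d$, there are finitely generated $D$-algebras $A_0,\ldots,A_d\subseteq L$ such that
\[
\Omega=\Zar(L|A_0)\cup\cdots\cup\Zar(L|A_d).
\]
\end{teor}
\begin{proof}
Let $\xi\in E_D$ lie over $P\in\Spec(D)$, and let $V$ be a valuation ring of $L$ with center $\xi$. By \eqref{eq:center}, $V\notin\Omega$, and so $\trdeg_{\kappa(P)}\kappa(\xi)\leq t(V)\leq d$. Hence the fibers of $E_D$ have dimension at most $d$. By Lemma \ref{lemma:descent}, so do the fibers of $E_S$ for some finitely generated subring $S$ of $D$.

Let $\Phi_1,\ldots,\Phi_w$ be forms of positive degree that generate the ideal of $E_S$ described above, and let $\delta_0$ be the product of their degrees. For $i=1,\ldots,d$, let $F_i,G_i$ be given by Proposition \ref{prop:pencil} for $m$ and $\delta_{i-1}$, and set $\delta_i:=\delta_{i-1}\deg F_i$.

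Let $S\to k$ be a homomorphism to an algebraically closed field, and let $(\lambda_i,\mu_i)\in k^2$ be nonzero pairs. We claim that the system
\begin{equation}\label{eq:system}
\Phi_1=\cdots=\Phi_w=0,\qquad\mu_iF_i-\lambda_iG_i=0\quad(1\leq i\leq d)
\end{equation}
has finitely many solutions in $\PP^m(k)$. Let $Z_i$ be defined by $\Phi_1,\ldots,\Phi_w$ and by the first $i$ of the other equations. Then $\dim Z_0\leq d$. By Section \ref{sect:degrees}, the components of $Z_{i-1}$ have degree at most $\delta_{i-1}$, so $\mu_iF_i-\lambda_iG_i$ does not vanish identically on any component of positive dimension. By induction $\dim Z_i\leq d-i$ for all $i\leq d$, which proves the claim.

For $i=1,\ldots,d$, choose a nonzero pair $(u_i,v_i)\in L^2$ such that $v_iF_i(c)=u_iG_i(c)$. Consider the nonzero binary form
\[
h(Y_0,Y_1):=\prod_{i=1}^d(v_iY_0-u_iY_1)=\sum_{j=0}^dh_jY_0^{d-j}Y_1^j,
\]
where $h=1$ if $d=0$. For each $j$ with $h_j\neq0$, let $R_j:=S[h_0/h_j,\ldots,h_d/h_j]$. Every member of $\Zar(L|D)$ contains some $R_j$, and so
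\[
\Omega=\bigcup_j\bigl(\Omega_{R_j}\cap\Zar(L|D)\bigr).
\]
This union has at most $d+1$ terms. By Proposition \ref{prop:finite}, it remains to show that each $E_{R_j}\to\Spec(R_j)$ has finite fibers.

Let $\xi\in E_{R_j}$ lie over $P\in\Spec(R_j)$, and let $V$ be a valuation ring of $L$ with center $\xi$. Let $k$ be the algebraic closure of $\kappa(P)$ inside an algebraic closure of $\kappa(V)$. Rescale $c$ and each pair $(u_i,v_i)$ so that each has all its entries in $V$ and one entry equal to $1$. This does not change $h/h_j$. We denote reduction modulo $\mm_V$ by a bar.

The form $\bar h=\prod_i(\bar v_iY_0-\bar u_iY_1)$ is nonzero. It is $\bar h_j$ times the reduction of $h/h_j$, which has coefficients in $\kappa(P)$. Its zeros $(\bar u_i:\bar v_i)$ are therefore $k$-rational, and so $\bar u_i,\bar v_i\in k$. Now $\bar c$ is a solution of \eqref{eq:system} for the map $S\to\kappa(P)\subseteq k$ and the pairs $(\lambda_i,\mu_i)=(\bar u_i,\bar v_i)$. A system with finitely many solutions over an algebraically closed field acquires no new solution over an extension. Hence $\bar c\in\PP^m(k)$.

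The entries of $\bar c$ generate $\kappa(\xi)$ over $\kappa(P)$, so $\kappa(\xi)$ is algebraic over $\kappa(P)$. Since $\xi$ was arbitrary, the fibers of $E_{R_j}$ are finite.
\end{proof}

Recall that $\dim_v(D)$ is the supremum of the dimensions of the valuation overrings of $D$.

\begin{cor}\label{cor:dimv}
Let $n\geq1$. Suppose either that $L$ is the quotient field of $D$ and $\dim_v(D)\leq n$, or that $D$ is a field and $\trdeg_DL\leq n$. Then every nonempty open and compact subset of $\Zar(L|D)$ is a union of $n$ affine open sets.
\end{cor}
\begin{proof}
In both cases the members of $\Zar(L|D)$ have dimension at most $n$. If $V\neq L$ and $t(V)\geq n$, then $\kappa(V)$ has a valuation ring of dimension at least $n$ containing the image of $D$, and its preimage in $V$ has dimension at least $n+1$. Hence $t(V)\leq n-1$ for all $V\neq L$. Since $L$ belongs to every nonempty open set, Theorem \ref{teor:cover} applies with $d=n-1$.
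\end{proof}

\section{The compactness criterion}
We pass from open sets to arbitrary subsets.

\begin{teor}\label{teor:criterion}
Let $D$ be a subring of a field $L$, and let $\Delta\subseteq\Zar(L|D)$ be a nonempty set with $\tau(\Delta)\leq d$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Delta$ is compact;
\item $\Delta^\uparrow$ is an intersection of sets, each of which is a union of $d+1$ affine open sets;
\item for every $V\in\Zar(L|D)\setminus\Delta^\uparrow$, there are $x_0,\ldots,x_d\in\mm_V$ such that $\NN(x_0,\ldots,x_d)\cap\Delta=\emptyset$.
\end{enumerate}
\end{teor}
\begin{proof}
(i) $\Longrightarrow$ (ii). Let $V\notin\Delta^\uparrow$. No member of $\Delta$ is contained in $V$, so the sets $B(y)$ with $y\in L\setminus V$ cover $\Delta$. Let $\Omega$ be the union of a finite subcover. Then $\Delta^\uparrow\subseteq\Omega$ and $V\notin\Omega$. Moreover $\tau(\Omega)\leq\tau(\Delta)\leq d$, so Theorem \ref{teor:cover} applies to $\Omega$.

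(ii) $\Longrightarrow$ (iii). Let $\Zar(L|A_0)\cup\cdots\cup\Zar(L|A_d)$ contain $\Delta$ but not $V$. Choose $y_j\in A_j\setminus V$ and set $x_j:=y_j^{-1}\in\mm_V$. Every member of $\Delta$ contains some $y_j$, and so it is not in $\NN(x_0,\ldots,x_d)$.

(iii) $\Longrightarrow$ (i). The complements of the sets $\NN(x_0,\ldots,x_d)$ in (iii) are open and compact, and their intersection is $\Delta^\uparrow$. Hence $\Delta^\uparrow$ is compact, and so is $\Delta$.
\end{proof}

\begin{ex}\label{ex:sharp}
For every $d$, the number $d+1$ is optimal in Theorems \ref{teor:cover} and \ref{teor:criterion}. Let $k$ be a field, $D:=k[X_0,\ldots,X_d]$ and $\Omega:=\Zar(D)\setminus\NN(X_0,\ldots,X_d)$. As in Corollary \ref{cor:dimv}, $\tau(\Omega)\leq d$.

Suppose that $\NN(x_1,\ldots,x_n)$ is nonempty and disjoint from $\Omega$, and let $A:=D[x_1,\ldots,x_n]$. The ideal $(x_1,\ldots,x_n)A$ is proper. A prime containing it is the center of a member of $\NN(x_1,\ldots,x_n)$, so it contains every $X_j$ and is maximal. Maximal ideals of $A$ have height $d+1$, and Krull's height theorem gives $n\geq d+1$. By the proof of (ii) $\Longrightarrow$ (iii), $\Omega$ is not a union of fewer than $d+1$ affine sets.
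\end{ex}

A similar argument shows that, over every $D$, the invariant $\tau$ determines up to one the number of elements needed for the compact sets containing $\Delta$.

\begin{prop}
Let $\Delta\subseteq\Zar(L|D)$ be nonempty and compact, and let $n\geq1$. Suppose that every compact set containing $\Delta$ satisfies condition \textup{(iii)} of Theorem \ref{teor:criterion} with $n$ elements in place of $d+1$. Then $\tau(\Delta)\leq n$.
\end{prop}
\begin{proof}
Let $W\notin\Delta^\uparrow$ have center $P$, and suppose that the residues of $z_0,\ldots,z_n\in W$ are algebraically independent over $k:=\kappa(P)$. By compactness, there is a finite family $y$ in $\mm_W$ with $\NN(y)\cap\Delta=\emptyset$. Choose a valuation ring of $\kappa(W)$ that contains $k$ and has the residues $\bar z_i$ in its maximal ideal. Its preimage $V\subseteq W$ lies in $\NN(y,z)$.

Applying the hypothesis to the complement of $\NN(y,z)$, we get $x_1,\ldots,x_n\in\mm_V$ with $\NN(x)\subseteq\NN(y,z)$. The $\bar x_i$ generate a proper ideal of $A:=k[\bar z,\bar x]\subseteq\kappa(W)$. A prime containing this ideal is the center of a valuation ring of $\kappa(W)$ whose preimage lies in $\NN(x)$. So it contains the $\bar z_i$, and it is maximal. Since $\dim(A)\geq n+1$, this contradicts Krull's height theorem.
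\end{proof}

One might hope to drop the intersection from condition (ii). This is possible for $d=0$, because an intersection of affine sets is affine. It is not possible for $d=1$, even if we allow affine sets that are not open.

\begin{ex}\label{ex:nonopen}
A very general complex quintic surface contains no rational curve \cite{Cl}. Hence there is a smooth quintic surface $X$ without rational curves over a countable algebraically closed field $k$ of characteristic $0$. The group $\Pic(X)$ is finitely generated, since $H^1(X,\OO_X)=0$. A nonzero abelian variety over $k$ has infinite rank \cite[Theorem 10.1]{FJ}. So, if $\tilde C$ is the normalization of a curve $C\subseteq X$, the space $\Pic(\tilde C)\otimes\QQ$ has infinite dimension. It is spanned by the classes of points.

List the curves of $X$ as $C_1,C_2,\ldots$, each one infinitely often. Choose recursively a smooth point $p_n$ of $C_n$ such that:
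\begin{itemize}
\item $p_n\notin C_j$ whenever $j<n$ and $C_j\neq C_n$;
\item in $\Pic(\tilde C_n)\otimes\QQ$, the class of $p_n$ is not in the span of the points lying over $p_1,\ldots,p_{n-1}$.
\end{itemize}
Let $S:=\{p_n\mid n\geq1\}$. For each curve $C$, the set $S_C:=\{p_n\mid C_n=C\}$ is infinite, is linearly independent in $\Pic(\tilde C)\otimes\QQ$, and contains all but finitely many points of $S\cap C$.

Let $L:=k(X)$, and let $\Delta\subseteq\Zar(L|k)$ consist of the rings whose center on $X$ is not in $S$. It is an intersection of open and compact sets, one for each $p_n$. Hence $\Delta$ is compact and $\Delta=\Delta^\uparrow$. Moreover $\tau(\Delta)\leq1$. We claim that $\Delta$ is not a union of two affine sets.

Suppose that $\Delta=\Zar(L|A_0)\cup\Zar(L|A_1)$. Since $\Delta\neq\Zar(L|k)$, the ring $A_0$ contains a nonconstant function $f$. Let $C$ be a component of the divisor of poles of $f$, and let $Z$ be the finite set where $C$ meets the divisor of zeros. Let $\xi$ be a point of $C\setminus(Z\cup S)$, possibly the generic point. A valuation ring with center $\xi$ lies in $\Delta$ and does not contain $f$, so it contains $A_1$. As $X$ is normal, $A_1\subseteq\OO_{X,\xi}$.

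Let $N\subseteq\Pic(\tilde C)\otimes\QQ$ be the finite-dimensional subspace spanned by the image of $\Pic(X)$ and by the points lying over $Z\cup((S\cap C)\setminus S_C)$. Let $p\in S_C$. The valuation rings with center $p$ are not in $\Delta$, so there is a $g\in A_1\setminus\OO_{X,p}$. The divisor of poles of $g$ contains $p$ and meets $C$ only inside $Z\cup S$. Pulling it back to $\tilde C$, we see that $N$ contains a linear combination of points of $S_C$ in which $p$ has a nonzero coefficient. But a finite-dimensional subspace of the span of $S_C$ involves only finitely many points of $S_C$. This is a contradiction.
\end{ex}

\section{The dimension of $V$}\label{sect:dim}
To bound the dimension of the rings outside a compact set, we show that two primes with the same contraction to $D$ can be exchanged for one residually transcendental element.

\begin{lemma}\label{lemma:exchange}
Suppose that $L$ is algebraically closed. Let $W\in\NN(x_1,\ldots,x_n)$, and let $Q\subsetneq Q'\subsetneq\mm_W$ be primes of $W$ with $Q\cap D=Q'\cap D$. Then there is a $W'\in\NN(x_1,\ldots,x_n)$ such that $W'\subsetneq W_Q$ and $t(W')\geq t(W)+1$.
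\end{lemma}
\begin{proof}
The field $\kappa(W_Q)$ is algebraically closed. Reducing modulo $Q$, we can thus suppose that $Q=(0)$. Then $Q'\cap D=(0)$, so the valuation ring $O:=W_{Q'}$, whose maximal ideal is $Q'$, contains the quotient field of $D$.

Let $F$ be a maximal subfield of $O$ containing $D$. It is algebraically closed, because $O$ is integrally closed in $L$. If the residue of some $z\in O$ were transcendental over $F$, then $F(z)$ would be a larger subfield of $O$. Hence $O=F\oplus Q'$, and $W=W_1\oplus Q'$ with $W_1:=W\cap F$. The ring $W_1\simeq W/Q'$ is a valuation ring of $F$ that contains $D$ and is not a field. It has the same residue field and the same center on $D$ as $W$.

Write $x_i=x'_i+q_i$, with $x'_i\in\mm_{W_1}$ and $q_i\in Q'$. Choose a nonzero $a\in\mm_{W_1}$ that divides every $x'_i$ in $W_1$. Since $a$ is a unit of $O$, we have $x_i/a\in W$. Choose also a nonzero $y\in Q'$; it is transcendental over $F$. Let
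\[
A:=W_1[y,x_1/a,\ldots,x_n/a]\subseteq W.
\]

The fiber of $\Spec(A)$ over $\mm_{W_1}$ contains $\mm_W\cap A$, so it is nonempty. The quasi-finite locus of an algebra of finite type is open \cite[Tag 00QA]{Stacks}. If this fiber had dimension $0$, then $A$ would be quasi-finite over $W_1$ at some prime, hence at $(0)$, and $y$ would be algebraic over $F$. So $A$ has a prime $\mathfrak q$ over $\mm_{W_1}$ such that $\kappa(\mathfrak q)$ is transcendental over $\kappa(W_1)$.

Let $W'$ be a valuation ring of $L$ dominating $A_{\mathfrak q}$. It dominates $W_1$, and $t(W')\geq t(W)+1$. Since $a\in\mm_{W'}$, we have $W'\neq L$ and $x_i\in aW'\subseteq\mm_{W'}$.
\end{proof}

\begin{teor}\label{teor:dim}
Let $\Delta\subseteq\Zar(L|D)$ be nonempty and compact, with $\tau(\Delta)\leq d$. If $V\in\Zar(L|D)\setminus\Delta^\uparrow$ has center $P$, then
\[
\dim(V)+t(V)\leq\hgt(P)+d+1.
\]
In particular, $\dim(V)\leq\dim(D)+d+1$.
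\end{teor}
\begin{proof}
By Theorem \ref{teor:criterion}, $V$ lies in a set $\NN:=\NN(x_0,\ldots,x_d)$ disjoint from $\Delta^\uparrow$, so $t\leq d$ on $\NN$. We use only this property. Extending a valuation ring to an algebraic extension changes neither its dimension, nor its center, nor $t$. We can thus suppose that $L$ is algebraically closed.

Take a chain of primes of $V$ of length $n$. Among its $n$ pairs of consecutive terms, at most $\hgt(P)$ have distinct contractions to $D$. List the other pairs as
\[
Q_1\subsetneq Q'_1\subseteq Q_2\subsetneq Q'_2\subseteq\cdots\subseteq Q_s\subsetneq Q'_s.
\]
Then $n\leq\hgt(P)+s$, and it suffices to prove that $t(V)+s-1\leq d$. This is clear if $s\leq1$.

If $s\geq2$, then $Q'_{s-1}\neq\mm_V$. Lemma \ref{lemma:exchange} gives a $W'\in\NN$ with $W'\subsetneq V_{Q_{s-1}}$ and $t(W')\geq t(V)+1$. The primes of $V$ contained in $Q_{s-1}$ are the primes of $V_{Q_{s-1}}$, so they are nonmaximal primes of $W'$. We can therefore apply the lemma again to the pairs of index $s-2,\ldots,1$, in this order. We obtain a $W\in\NN$ with $t(V)+s-1\leq t(W)\leq d$.
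\end{proof}

\begin{ex}
The bound is attained for every $d$ and every finite height $h$. Let $k$ be a field, and let $O=k(X_0,\ldots,X_d)+\mm_O$ be a valuation ring of dimension $h$, with quotient field $L$. Let $D:=k+\mm_O$. Then $\mm_O$ has height $h$ in $D$, and every member of $\Zar(L|D)$ is comparable with $O$. The members of $\NN(X_0,\ldots,X_d)$ are thus preimages of nontrivial valuation rings of $k(X_0,\ldots,X_d)$ over $k$. They all satisfy $t\leq d$, and the preimage of a lexicographic valuation ring has dimension $h+d+1$. If $h\geq1$, then $L$ is the quotient field of $D$.
\end{ex}

\section{An application: minimal valuation rings}\label{sect:min}
If $\Delta$ is the complement of a set of minimal members of $\Zar(L|D)$, then $\Delta=\Delta^\uparrow$ and $\tau(\Delta)=0$.

\begin{cor}
Let $Y\subsetneq\Zar(L|D)$ be any set of minimal valuation rings. Then $\Zar(L|D)\setminus Y$ is compact if and only if it is affine. In this case, each $V\in Y$ satisfies $\dim(V)\leq\dim(D)+1$, and it is a localization of the integral closure of $D[x]$ in $L$ for some $x\in\mm_V$.
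\end{cor}
\begin{proof}
The equivalence and the inequality follow from Theorems \ref{teor:criterion} and \ref{teor:dim} with $d=0$. Let $V\in Y$, and choose $x\in\mm_V$ with $\NN(x)\subseteq Y$. Let $(C,\mathfrak n)$ be the localization, at the center of $V$, of the integral closure of $D[x]$ in $L$. The valuation rings of $L$ that dominate $C$ lie in $Y$, so their residue fields are algebraic over $C/\mathfrak n$.

It follows that every nonzero $u\in L$ is a root of a polynomial over $C$ with a unit coefficient. Otherwise $C[u]/\mathfrak nC[u]$ would be a polynomial ring over $C/\mathfrak n$, and $u$ would have transcendental residue in a valuation ring dominating $C[u]_{\mathfrak nC[u]}$. Since $C$ is integrally closed in $L$, the element $u$ lies in the quotient field of $C$. By the $u,u^{-1}$ lemma \cite[Theorem 67]{Ka}, either $u$ or $u^{-1}$ is in $C$. Thus $C$ is a valuation ring of $L$ dominated by $V$, and $C=V$.
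\end{proof}

For a single ring we obtain \cite[Theorem 3.6]{Sp1} with $n=1$, together with a converse.

\begin{cor}
Let $V\neq L$ be a minimal member of $\Zar(L|D)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Zar(L|D)\setminus\{V\}$ is compact;
\item $\NN(x)=\{V\}$ for some $x\in L$;
\item for some $x\in L$, the radical $M$ of $xD[x]$ is a maximal ideal of $D[x]$, and $V$ is the integral closure of $D[x]_M$ in $L$.
\end{enumerate}
\end{cor}
\begin{proof}
The equivalence of (i) and (ii) is Theorem \ref{teor:criterion} with $d=0$.

(ii) $\Longrightarrow$ (iii). Every prime of $D[x]$ containing $x$ is the center of a member of $\NN(x)$. So $M:=\mm_V\cap D[x]$ is the only such prime, and $V$ is the only valuation ring of $L$ dominating $D[x]_M$. Hence $V$ is the integral closure of $D[x]_M$ in $L$.

(iii) $\Longrightarrow$ (ii). By integrality, $\mm_V$ is the only prime of $V$ lying over $M$; in particular, $V\in\NN(x)$. Every $W\in\NN(x)$ dominates $D[x]_M$. So it contains $V$ and $\mm_W\cap V=\mm_V$, which gives $W=V$.
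\end{proof}

These conditions can hold over a local domain with many incomparable primes.

\begin{ex}
Let $k$ be an infinite field, let $R$ be the localization of the polynomial ring $k[s,y]$ at the multiplicative set $1+yk[s,y]$, and let $D:=k+yR$. Then $D$ is local, with maximal ideal $yR$ and quotient field $k(s,y)$.

Let $w$ be a valuation of $k(s,y)$ that is nonnegative on $D$ and has $w(s)<0$. Then $w$ is trivial on $k$, and $w(ys^n)\geq0$ for all $n\geq0$. The monomials $y^is^j$ therefore have distinct values, ordered lexicographically by $(i,-j)$. This determines the valuation ring $V$ of $w$. Conversely, this lexicographic valuation ring contains $D$. So $V$ is the only valuation overring of $D$ that does not contain $s$. Hence $V$ is minimal, and $\Zar(D)\setminus\{V\}=B(s)$ is compact.

The primes $P_a:=(s-a)R\cap D$, for $a\in k$, have zero intersection. They are nonzero and pairwise incomparable, since $y(s-a)\in P_a\setminus P_b$ for $b\neq a$. Thus $D$ satisfies the hypotheses of \cite[Theorem 5.1]{Sp1} with $Q=(0)$, but not its conclusion that $\Zar(D)\setminus\{V\}$ is not compact. The proof given there compares two radical ideals of a finitely generated algebra $A$, while they are known to be comparable only in a localization $A_M$. The example does not contradict the other conclusion of that theorem, that $\Zar(D)$ is not Noetherian.
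\end{ex}

\end{document}
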